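\documentclass[english]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{babel}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage[skip=4pt plus1pt, indent=12pt]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\title[A short proof for the fractional Calder\'on problem]{A short proof of uniqueness in the fractional anisotropic Calder\'on problem on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choulli and Ouhabaz showed that a fractional power of the Laplace-Beltrami operator, observed on an open set where the metric is known, determines a complete Riemannian manifold. We give a short and self-contained proof. The Weierstrass approximation theorem takes us from the data straight to the wave propagator, and the isometry is then read off from a unitary operator between the two $L^2$ spaces. No heat kernel estimate and no reconstruction theorem is used. The case of Tataru's unique continuation theorem that we need is proved in an appendix from an elementary elliptic inequality.
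\end{abstract}

\subjclass[2020]{35R30, 35R11, 35R01, 35B60}
\keywords{Fractional Calder\'on problem, wave propagator, boundary control method, unique continuation.}

\maketitle

\section{Introduction}

All Riemannian manifolds below are smooth, connected, without boundary and of dimension $n\ge 2$. Given a complete one $(M,g)$, we write $d$ for its distance, $B(x,r)$ for its open balls, and $(\cdot|\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(M)$. If $E\subset M$ is a Borel set, $\chi_E$ stands for its characteristic function and $L^2(E)=\chi_EL^2(M)$. Functions are real valued unless defined by a complex formula.

Let $\Delta_g=-\mathrm{div}\,\nabla$ be the nonnegative selfadjoint Laplace-Beltrami operator, with form domain $H^1(M)$. For $0<\alpha<1$, its negative power is defined on the range of $\Delta_g$ by
\begin{equation}\label{power}
\Delta_g^{-\alpha}(\Delta_gf)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-t\Delta_g}\Delta_gf\,dt=\Delta_g^{1-\alpha}f,\quad f\in D(\Delta_g),
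\end{equation}
where the last term is given by the spectral theorem. The aim of this note is a simple proof of the following theorem of Choulli and Ouhabaz \cite[Theorem 1.1]{CO}.

\begin{theorem}\label{main}
Let $0<\alpha<1$. Let $(M_1,g_1)$ and $(M_2,g_2)$ be complete Riemannian manifolds having in common a nonempty open set $O$, on which $g_1=g_2=:g$. Suppose that
\begin{equation}\label{data}
\chi_O\Delta_{g_1}^{-\alpha}f=\chi_O\Delta_{g_2}^{-\alpha}f,\quad f\in\tilde{\mathcal D}_0:=\Delta_gC_0^\infty(O).
\end{equation}
Then $F^\ast g_2=g_1$ for some diffeomorphism $F:M_1\to M_2$, which can be taken equal to the identity on $O$.
\end{theorem}

For closed manifolds this is due to Feizmohammadi, Ghosh, Krupchyk and Uhlmann \cite{FGKU}, following work of Feizmohammadi \cite{Fe}. The proofs in \cite{FGKU,CO} first recover the heat kernel on $O\times O$ by a moment argument, which requires Gaussian or Davies-Gaffney bounds. They then pass to the wave equation by a transmutation formula. Finally they quote the reconstruction theorem of Helin, Lassas, Oksanen and Saksala \cite[Theorem 2]{HLOS}, which rests on the boundary control method \cite{BK,KKL} and on Tataru's unique continuation theorem \cite{Ta}. R\"uland \cite{Ru} obtained the heat and wave kernels of a closed manifold from the Caffarelli-Silvestre extension instead. The recent papers \cite{FKU} and \cite{LW}, on equations with a potential and on fractional diffusion respectively, also conclude by quoting a reconstruction theorem of this kind.

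We simplify both the reduction to waves and the recovery of the manifold. First, we run the moment argument on the wave propagators themselves. Their difference vanishes for small times, so the moment problem is posed on a bounded interval and is settled by the Weierstrass theorem. Second, we compare the two manifolds directly, without reconstructing either. The data yield a unitary operator $U:L^2(M_1)\to L^2(M_2)$, and $F(x)$ is the point for which $U$ maps $L^2(B(x,r))$ onto $L^2(B(F(x),r))$ for all $r$. Such a map preserves distances.

Both steps are in Section \ref{sec2}. Their input is finite propagation speed and Tataru's theorem, which underlie the earlier proofs as well. We prove these two facts in Appendix \ref{app}. Thus, besides textbook analysis and geometry, we quote only the theorem of Myers and Steenrod \cite{MS}: \emph{a distance preserving bijection between Riemannian manifolds is a smooth Riemannian isometry.}

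The same proof works with fewer sources.

\begin{theorem}\label{poly}
Let $Q$ be a nonzero real polynomial. Theorem \ref{main} remains true if \eqref{data} is assumed only for $f\in Q(\Delta_g)\tilde{\mathcal D}_0$.
\end{theorem}

This contains \cite[Theorem 1.2]{CO}, where the manifolds are closed and the sources are orthogonal to finitely many eigenfunctions. It suffices to choose, as is done there, a polynomial vanishing at the corresponding eigenvalues.

Several ideas are borrowed. Producing moments by applying powers of the Laplacian comes from \cite{GSU,Fe,FGKU}. The agreement of the two waves for small times is used in \cite{FKU}, to estimate heat semigroups. The construction of $U$ is a form of Blagoveshchenskii's identity, see \cite{KKL}. Locating a point by a difference of two domains of influence is standard in the boundary control method \cite{HKO,HLOS}. Describing points by growing families of subspaces is the idea of Belishev's wave spectrum \cite{Be}, which is the closest antecedent of Subsection \ref{geom}. The Myers-Steenrod theorem was used to shorten proofs for travel time problems in \cite{ILS}. The sources of the appendix are indicated there.

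\section{Proof of the main result}\label{sec2}

\subsection{The wave propagator}

On a complete manifold $(M,g)$, the operators $\cC(t)=\cos(t\Delta_g^{1/2})$, $t\in\R$, are selfadjoint contractions, even in $t$, and
\begin{equation}\label{cos}
2\,\cC(s)\cC(t)=\cC(t+s)+\cC(t-s).
\end{equation}
If $u\in\bigcap_kD(\Delta_g^k)$, then $w(t,\cdot)=\cC(t)u$ solves $\partial_t^2w+\Delta_gw=0$ with Cauchy data $(u,0)$. By elliptic regularity $w$ is smooth, and each of its derivatives is bounded on $\R\times K$ for compact $K\subset M$.

For $V\subset M$ and $T>0$, put $V^T=\{x\in M;\ d(x,V)<T\}$. The following known result combines finite propagation speed with Tataru's theorem. It is proved in Appendix \ref{app}.

\begin{theorem}\label{span}
If $V\subset M$ is open and $T>0$, then the closed linear span of $\{\cC(t)f;\ f\in L^2(V),\ |t|<T\}$ is $L^2(V^T)$.
\end{theorem}

In the next two subsections we assume the hypotheses of Theorem \ref{main}. An index $j=1,2$ refers to $(M_j,g_j)$.

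\subsection{From the fractional power to a unitary operator}

\begin{proposition}\label{wave}
We have $(\cC_1(t)f|h)=(\cC_2(t)f|h)$ for all $f,h\in L^2(O)$ and $t\in\R$.
\end{proposition}

\begin{proof}
Fix $h$. By density it is enough to show that, for $f\in C_0^\infty(O)$, the function
\[
\omega_f(t)=(\cC_1(t)f|h)-(\cC_2(t)f|h)
\]
is zero. It is even, smooth and bounded with all its derivatives, and $\omega_f''=-\omega_{\Delta_gf}$.

By Theorem \ref{span}, there is $\epsilon>0$ such that $\cC_1(t)f$ is supported in a fixed compact subset of $O$ for $|t|\le\epsilon$. For these times it also solves the wave equation on $M_2$, with data $(f,0)$, and so it equals $\cC_2(t)f$ by conservation of energy. Hence $\omega_f=0$ on $[-\epsilon,\epsilon]$.

By scaling, $\int_0^\infty(1-\cos t\sqrt\lambda)\,t^{2\alpha-3}dt=c_\alpha\lambda^{1-\alpha}$ for $\lambda\ge0$, where $0<c_\alpha<\infty$. The spectral theorem and \eqref{power} therefore give
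\[
c_\alpha\Delta_{g_j}^{-\alpha}(\Delta_gf)=\int_0^\infty\big(f-\cC_j(t)f\big)\,t^{2\alpha-3}dt,
\]
so that \eqref{data} implies $\int_0^\infty\omega_f(t)\,t^{2\alpha-3}dt=0$. Apply this to $\Delta_g^kf$ and integrate by parts $2k$ times. There are no boundary terms, and we get
\[
\int_\epsilon^\infty\omega_f(t)\,t^{2\alpha-3-2k}dt=0,\quad k\ge0.
\]
With $y=t^{-2}$, this says that the integrable function $y^{-\alpha}\omega_f(y^{-1/2})$ on $(0,\epsilon^{-2})$ is orthogonal to all polynomials. It vanishes by the Weierstrass theorem.
\end{proof}

\begin{corollary}\label{unitary}
There is a unitary operator $U:L^2(M_1)\to L^2(M_2)$ which is the identity on $L^2(O)$ and satisfies $U\cC_1(t)=\cC_2(t)U$ for all $t\in\R$.
\end{corollary}

\begin{proof}
The vectors $\cC_j(t)f$, with $t\in\R$ and $f\in L^2(O)$, span a dense subspace of $L^2(M_j)$, by Theorem \ref{span} and connectedness. Their scalar products do not depend on $j$, by \eqref{cos} and Proposition \ref{wave}. Thus $\cC_1(t)f\mapsto\cC_2(t)f$ extends to a unitary operator. Taking $t=0$ gives the first property, and \eqref{cos} gives the second.
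\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{geom}

For Borel sets $E_j\subset M_j$, write $E_1\sim E_2$ if $UL^2(E_1)=L^2(E_2)$, or equivalently $U\chi_{E_1}=\chi_{E_2}U$. The second form shows that this relation passes to complements, intersections and pointwise limits of sequences of characteristic functions. If $V_1\sim V_2$ are open, then both or neither are empty, and Theorem \ref{span} with Corollary \ref{unitary} yields
\begin{equation}\label{grow}
V_1^r\sim V_2^r,\quad r>0.
\end{equation}
We say that $x_1\in M_1$ and $x_2\in M_2$ \emph{correspond} if $B_1(x_1,r)\sim B_2(x_2,r)$ for all $r>0$. The closed balls are then related as well.

\emph{Step 1. Suppose that for every $\epsilon>0$ there are nonempty open sets $V_1\sim V_2$ with $V_j\subset B_j(x_j,\epsilon)$. Then $x_1$ and $x_2$ correspond.} Indeed,
\[
B_j(x_j,r-2\epsilon)\subset V_j^{r-\epsilon}\subset B_j(x_j,r),
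\]
so it suffices to use \eqref{grow} and let $\epsilon\to0$. In particular each point of $O$ corresponds to itself, because $V\sim V$ for open $V\subset O$.

\emph{Step 2. If $x_1,y_1$ correspond to $x_2,y_2$ respectively, then $d_1(x_1,y_1)=d_2(x_2,y_2)$.} Indeed, $d_j(x_j,y_j)<2r$ if and only if $B_j(x_j,r)\cap B_j(y_j,r)$ is nonempty, and these two open sets are related.

\emph{Step 3. Every $x_1\in M_1\setminus O$ corresponds to a point of $M_2$.} Take $p\in O$, and take $q\in O\setminus\{p\}$ on a minimizing geodesic from $p$ to $x_1$. Put $r=d_1(q,x_1)$ and $s=d_1(p,q)$. By Steps 1 and 2, $s=d_2(p,q)$, and for $0<\epsilon<s$ the open sets
\[
V_{j,\epsilon}=B_j(q,r+\epsilon)\setminus\overline{B}_j(p,s+r-\epsilon),\quad j=1,2,
\]
are related. The first contains $x_1$, so both are nonempty. Their closures are compact by completeness and decrease, as $\epsilon\downarrow0$, to nonempty sets $K_j$.

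Fix a unit speed geodesic $\gamma_j:\R\to M_j$ with $\gamma_j(0)=p$ and $\gamma_j(s)=q$. If $z\in K_j$, then $d_j(q,z)\le r$ and $d_j(p,z)\ge s+r$. Hence $\gamma_j|_{[0,s]}$, followed by a minimizing geodesic from $q$ to $z$, is a minimizing path of length $s+r$. Such a path has no corner, so $z=\gamma_j(s+r)$. Therefore $K_1=\{x_1\}$ and $K_2$ is a single point $x_2$. By compactness, $V_{j,\epsilon}$ lies in any given ball about $x_j$ when $\epsilon$ is small, and Step 1 applies.

The roles of $M_1$ and $M_2$ are symmetric. So every point of either manifold corresponds to a point of the other, and by Step 2 this defines a distance preserving bijection $F:M_1\to M_2$. It fixes the points of $O$, and it is a Riemannian isometry by the Myers-Steenrod theorem. \qed

\subsection{Proof of Theorem \ref{poly}}

Let $f\in C_0^\infty(O)$. The proof of Proposition \ref{wave} applies to $Q(\Delta_g)f$ and gives $Q(-d^2/dt^2)\,\omega_f=0$ on $\R$. Since $\omega_f$ vanishes near $0$, uniqueness for this differential equation gives $\omega_f=0$. Thus Proposition \ref{wave} still holds, and \eqref{data} was used nowhere else. \qed

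\section{Additional comments}

Proposition \ref{wave} takes the place of everything in \cite[Subsections 2.1--2.3]{CO} before the appeal to \cite{HLOS}. We do not need to separate the supports of $f$ and $h$, and the off-diagonal bounds, the heat kernel, the transmutation formula and the two Laplace inversions all drop out.

Corollary \ref{unitary} and Subsection \ref{geom} take the place of \cite[Theorem 2]{HLOS}. We do not construct a topology, charts or a metric tensor on a space of distance functions. That theorem also recovers the metric on $O$. We have not reproved this part, since in Theorem \ref{main} the metric on $O$ is given.

\appendix

\section{Propagation and unique continuation of waves}\label{app}

We prove Theorem \ref{span}. The inclusion of the span in $L^2(V^T)$ is classical, and we obtain it with exponential weights in the manner of Gaffney and Davies. Density is a consequence of Tataru's theorem \cite{Ta}, whose usual proof relies on a Carleman estimate for the wave operator involving a Gaussian Fourier multiplier, see \cite{LL}. We use instead Robbiano's Gaussian transform \cite{Ro}, which turns waves into harmonic functions. In \cite{Ro,Ho2} this transform gave uniqueness with the loss of a constant factor in $T$. We avoid the loss by working at a contact point of the support and by concluding, as in Tataru's proof, with the Phragm\'en-Lindel\"of principle.

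\subsection{Finite propagation speed}\label{speed}

Let $f\in C_0^\infty(V)$ and $w(t,\cdot)=\cC(t)f$. For $\tau>0$ put $\xi=\tau\min(d(\cdot,V),T)$ and
\[
E(t)=\int_Me^{2\xi}\big(|\partial_tw|^2+|\nabla w|^2\big).
\]
Testing the equation against $e^{2\xi}\partial_tw\in H^1(M)$ gives $E'=-4\int_Me^{2\xi}\partial_tw\,\langle\nabla\xi,\nabla w\rangle$, so $|E'|\le2\tau E$. Hence
\[
\int_{M\setminus V^T}|\partial_tw(t,\cdot)|^2\le e^{2\tau(|t|-T)}\|\nabla f\|^2.
\]
Letting $\tau\to\infty$, we find $\cC(t)f\in L^2(V^T)$ for $|t|<T$. By density this holds for all $f\in L^2(V)$.

\subsection{Two classical lemmas}

The first lemma is a case of H\"ormander's elliptic Carleman estimate \cite[Chapter VIII]{Ho1}. The second is a support theorem of Paley-Wiener type.

\begin{lemma}\label{carleman}
Let $\varphi$ be smooth near a point $z_0$ of a Riemannian manifold $(N,G)$. Suppose that, for some $m>0$,
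\[
\nabla^2\varphi>-mG\quad\text{and}\quad\nabla^2\varphi(\nabla\varphi,\nabla\varphi)>m|\nabla\varphi|^2\quad\text{at }z_0.
\]
Then there is a neighborhood $\Omega$ of $z_0$ such that, for all large $\lambda$,
\[
\lambda\|e^{\lambda\varphi}v\|\le\|e^{\lambda\varphi}\Delta_Gv\|,\quad v\in C_0^\infty(\Omega;\mathbb C).
\]
\end{lemma}

\begin{proof}
We may take $v$ real. With $f=e^{\lambda\varphi}v$ we have $e^{\lambda\varphi}\Delta_Gv=Sf+\lambda Af$, where
\[
Sf=\Delta_Gf-\lambda^2|\nabla\varphi|^2f,\qquad Af=2\langle\nabla\varphi,\nabla f\rangle-(\Delta_G\varphi)f.
\]
Integration by parts and the hypotheses give, for $\Omega$ small, $\lambda$ large and some $c>0$,
\begin{align*}
(Sf|Af)&=\int_N\Big(2\nabla^2\varphi(\nabla f,\nabla f)+2\lambda^2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)f^2-\tfrac12(\Delta_G^2\varphi)f^2\Big)\\
&\ge-2m(Sf|f)+c\lambda^2\|f\|^2.
\end{align*}
Therefore
\[
\|Sf+\lambda Af\|^2\ge\|Sf\|^2-4m\lambda(Sf|f)+2c\lambda^3\|f\|^2\ge(2c\lambda^3-4m^2\lambda^2)\|f\|^2.\qedhere
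\]
\end{proof}

\begin{lemma}\label{support}
Let $v$ be bounded and continuous on $\R$, and let $R>0$. If
\[
\int_\R t^ke^{-\lambda t^2/2}v(t)\,dt=O\big(e^{-\lambda R^2/2}\big)\quad\text{as }\lambda\to+\infty,\quad k=0,1,
\]
then $v=0$ on $(-R,R)$.
\end{lemma}

\begin{proof}
The functions $H_k(\zeta)=\int_{-R}^Rt^ke^{\zeta(R^2-t^2)/2}v(t)\,dt$ are entire of exponential type. They are bounded for $\Re\zeta\le0$ and, by hypothesis, on the positive real axis. By the Phragm\'en-Lindel\"of principle in the two remaining quadrants they are bounded, hence constant, and letting $\zeta\to-\infty$ shows that they are zero. Differentiating $e^{-\zeta R^2/2}H_k(\zeta)$ at $0$, we see that all moments of $v$ on $(-R,R)$ vanish.
\end{proof}

\subsection{Proof of Theorem \ref{span}}

Let $u\in L^2(M)$ be orthogonal to the span. This means that $w(t,\cdot)=\cC(t)u$ vanishes on $(-T,T)\times V$. In view of Subsection \ref{speed}, it remains to show that $u=0$ on $V^T$. We may assume $u\in\bigcap_kD(\Delta_g^k)$. Indeed, by \eqref{cos} we can replace $u$ with $\int\rho_\eta(t)\cC(t)u\,dt$ and $T$ with $T-\eta$, where $\rho_\eta$ is a mollifier supported in $(-\eta,\eta)$, and then let $\eta\to0$.

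Suppose that $u(y)\ne0$ and $d(p,y)<T$ for some $y\in M$ and $p\in V$. Let $\Sigma\subset\R\times M$ be the support of $w$. We find a point of $\Sigma$ near which $w$ vanishes, which is absurd.

\emph{Step 1. A contact point.} Choose $a>1$ and $\epsilon>0$ with $\epsilon+a\,d(p,y)<T$, and put $\sigma(t)=\sqrt{t^2+\epsilon^2}$. By completeness, $\sigma(t)+a\,d(p,x)$ attains its minimum over $\Sigma$ at some $(t_0,x_0)$. The minimum is less than $T$ because $(0,y)\in\Sigma$. Thus $|t_0|<T$, and so $x_0\ne p$.

Following Calabi's trick, take $q\ne x_0$ on a minimizing geodesic from $p$ to $x_0$, so close to $x_0$ that $r=d(q,\cdot)$ is smooth near $x_0$. Since $d(p,x)\le d(p,q)+r(x)$ with equality at $x_0$, the point $(t_0,x_0)$ also minimizes $\sigma(t)+a\,r(x)$ over $\Sigma$. Set
\[
\ell(x)=\delta+a\big(r(x_0)-r(x)\big),\qquad\kappa=\sigma(t_0)-\delta,
\]
where $\delta\in(0,\epsilon)$ is so small that $\delta\nabla^2\ell\ge-g$ at $x_0$. Then $\kappa>0$, and $\ell(x)\le\sigma(t)-\kappa$ on $\Sigma$.

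The function $(\sigma(t)-\kappa)^2-t^2=\epsilon^2+\kappa^2-2\kappa\sigma(t)$ is concave, so it lies below its tangent at $t_0$. With $b=\kappa\sigma'(t_0)$, this reads
\[
(\sigma(t)-\kappa)^2-\delta^2\le(t-b)^2-(t_0-b)^2.
\]
From now on we use only that $w$ is a smooth solution with the bounds stated after \eqref{cos}. We may therefore translate time and assume $b=0$. As $\ell>0$ near $x_0$, we obtain
\begin{equation}\label{contact}
t^2\ge t_0^2+\ell(x)^2-\delta^2\quad\text{for all }(t,x)\in\Sigma\text{ with }x\text{ near }x_0.
\end{equation}

\emph{Step 2. The Gaussian transform.} Give $N=\R\times M$ the metric $G=ds^2+g$ and let $z_0=(0,x_0)$. For $\lambda\ge1$ define
\[
W_\lambda(s,x)=\int_\R e^{-\lambda(t-is)^2/2}w(t,x)\,dt,\qquad\psi(s,x)=\tfrac12\big(t_0^2+\ell(x)^2-\delta^2-s^2\big).
\]
The kernel is annihilated by $\partial_s^2+\partial_t^2$, so two integrations by parts give $\Delta_GW_\lambda=0$. If $(s,x)$ is near $z_0$ and $(t,x)\in\Sigma$, then \eqref{contact} shows that the modulus of the kernel is
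\[
e^{-\lambda(t^2-s^2)/2}\le e^{-(\lambda-1)\psi(s,x)}e^{-(t^2-s^2)/2}.
\]
Hence, with constants and neighborhoods independent of $\lambda$ from here on,
\begin{equation}\label{apriori}
|W_\lambda|+|\nabla W_\lambda|\le C\lambda e^{-\lambda\psi}\quad\text{near }z_0.
\end{equation}

\emph{Step 3. Improved decay.} Let $\varphi=\psi-\mathrm{dist}_G(\cdot,z_0)^4$. At $z_0$ we have
\[
\nabla\varphi=\delta\nabla\ell\ne0,\qquad\nabla^2\varphi=d\ell\otimes d\ell+\delta\nabla^2\ell-ds\otimes ds\ge-G.
\]
Since $|\nabla\ell|=a$ is constant, $\nabla^2\ell(\nabla\ell,\cdot)=0$, and so $\nabla^2\varphi(\nabla\varphi,\nabla\varphi)=a^2|\nabla\varphi|^2$ at $z_0$. As $1<a<a^2$, Lemma \ref{carleman} applies with $m=a$.

Take $v=\theta W_\lambda$, where $\theta$ is a cutoff with small support, equal to $1$ near $z_0$. Then $\Delta_Gv=[\Delta_G,\theta]W_\lambda$ is supported in $\mathrm{supp}\,\nabla\theta$, where $\varphi\le\psi-c$ for some $c>0$. The lemma and \eqref{apriori} give, for large $\lambda$,
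\[
\|e^{\lambda\varphi}\theta W_\lambda\|\le Ce^{-c\lambda}.
\]
Put $R=\sqrt{t_0^2+c}$. On a small ball $B$ about $z_0$ we have $\theta=1$ and $\varphi\ge(t_0^2-c)/2$, whence $\|W_\lambda\|_{L^2(B)}\le Ce^{-\lambda R^2/2}$. By the interior estimates for harmonic functions,
\[
|W_\lambda(0,x)|+|\partial_sW_\lambda(0,x)|\le Ce^{-\lambda R^2/2}\quad\text{for }x\text{ near }x_0.
\]
Since $\partial_sW_\lambda(0,x)=i\lambda\int_\R te^{-\lambda t^2/2}w(t,x)\,dt$, Lemma \ref{support} shows that $w(t,x)=0$ for these $x$ and $|t|<R$. But $R>|t_0|$, so $w$ vanishes near $(t_0,x_0)\in\Sigma$. This is the desired contradiction. \qed

\end{document}
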